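# Does a bending-free plate cascade? Anomalous dissipation without Kolmogorov universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Föppl–von Kármán plate without bending show a constant flux of kinetic energy and a spectrum close to the Kolmogorov law. We prove three results for the same equations. First, for generic smooth data and no forcing, the dissipated energy does not tend to zero with the viscosity. Second, an exact symmetry excludes a universal law $P^{2/3}k^{-5/3}$ and leaves $P^{4/5}k^{-9/5}$ as the only candidate. Third, we determine the full inviscid limit, with or without forcing, for rough initial shapes of arbitrarily small height, including almost every fractional Brownian surface in a range of Hurst exponents. Such a plate dissipates exactly its initial stretching energy, at once. Afterwards it moves linearly, and its kinetic energy flux vanishes at every scale.

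---

Kolmogorov's picture of turbulence rests on two hypotheses. Dissipation survives the limit of zero viscosity, and the resulting flux $P$ fixes the spectrum. Both are hard to derive from equations of motion. For three-dimensional Navier–Stokes flows, anomalous dissipation has been constructed with forces that depend on the viscosity [1], and a recent account lists the unforced problem as open [2].

Elastic plates offer another test of these hypotheses. Their weak vibrations are described by wave turbulence [3], and strong forcing produces ridges, cones and intermittency [4]. An exact flux law is also known [5]. Düring, Josserand, Krstulovic and Rica [6] removed the bending term, so that no linear waves remain. They measured a constant kinetic energy flux and proposed the K41 spectrum $C_{\rm kin}P^{2/3}k^{-5/3}$, with $C_{\rm kin}$ a pure number. Their evidence is numerical and dimensional. We know of no theorem on the inviscid limit of their model.

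In this paper we prove that the dissipative anomaly occurs in that model, and that the Kolmogorov cascade is not a universal property of it. The mechanism is the release of stress by short wrinkles. Its static counterparts are tension-field theory [7] and the softening of randomly warped membranes found by Košmrlj and Nelson [8].

## Theoretical model

The equations of [6], per unit mass on the torus of side $2\pi$, are

$$\zeta_{tt}=\zeta_{xx}\chi_{yy}+\zeta_{yy}\chi_{xx}-2\zeta_{xy}\chi_{xy}-\nu A\zeta_t-B\zeta_t+\mathcal F,\qquad \Delta^2\chi=-c^2\det\nabla^2\zeta. \tag{1}$$

Here $c^2=E/\rho$ and $A=(-\Delta)^n$ with an integer $n\ge2$. The simulations used $n=2$ and $n=3$. The drag is $B=\alpha(-\Delta)^{-n_\alpha}$ on nonzero modes, with $\alpha,n_\alpha\ge0$. The force is $\mathcal F=\dot\beta$, where $\beta$ is a continuous path of trigonometric polynomials of bounded degree. A Brownian path gives the white noise of [6]. Except in Theorem 2, we rescale $\zeta$ so that $c=1$.

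We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product with normalized area, and $e_k=e^{ik\cdot x}$. The stress $\sigma=\operatorname{cof}\nabla^2\chi$ lies in the space $\mathcal S$ with orthonormal basis

$$S_k=|k|^{-2}\,k^\perp\otimes k^\perp\, e_k,\qquad k\ne0 .$$

Let $Q$ be the orthogonal projection onto $\mathcal S$, and set $b(f,g)=-Q(f\nabla^2g)$. Since $Q$ annihilates symmetrized gradients, for $f,g\in H^2$ we have

$$b(f,g)=Q(\nabla f\otimes_s\nabla g)=b(g,f),\qquad b(e_p,e_q)=\frac{(p\times q)^2}{|p+q|^2}S_{p+q}, \tag{2}$$

where the last expression is zero if $p+q=0$. The second equation of (1) reads $\sigma=\sigma(\zeta):=\frac12b(\zeta,\zeta)$. Thus (1) becomes

$$\zeta_t=v,\qquad \sigma_t=b(\zeta,v),\qquad \langle v_t+\nu Av+Bv-\mathcal F,\varphi\rangle=-\langle\sigma,b(\zeta,\varphi)\rangle\quad(\varphi\in H^n). \tag{3}$$

The kinetic and stretching energies are $\frac12\|v\|^2$ and $\frac12\|\sigma\|^2$. The viscous dissipation and the kinetic energy flux through wavenumber $K$ are

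$$D_\nu(t)=\nu\int_0^t\|A^{1/2}v\|^2dt',\qquad P_{\rm kin}(K)=\langle\sigma,b(\zeta,v_{\le K})\rangle .$$

**Proposition.** *For $\nu>0$, system (3) has a unique global solution with $v\in C_tL^2\cap L^2_tH^n$ for all $(\zeta_0,\sigma_0,v_0)$ in $X=C^0\times\mathcal S\times L^2$. The solution depends continuously on these data. Smooth data with $\sigma_0=\sigma(\zeta_0)$ are dense in $X$.*

Every solution in $X$ is therefore a limit of solutions of (1) with smooth data. The Proposition and Theorems 1 and 3 are proved in the Appendix.

## Results

### Dissipation at vanishing viscosity

A nonzero stress has zero mean, so it is compressive somewhere. Short wrinkles grow there at a rate proportional to their wavenumber, until viscosity intervenes at $k\sim\nu^{-1/(2n-1)}$. This instability removes a finite amount of energy.

**Theorem 1.** *Let $\mathcal F=0$, $B=0$ and $\sigma_0=\sigma(\zeta_0)$. For every $(\zeta_0,v_0)$ in a residual subset of $C^\infty\times C^\infty$ there is $D_*>0$ such that*

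$$\limsup_{\nu\to0}D_\nu(t)\ge D_*\qquad\text{for every }t>0 .$$

The data are smooth and do not depend on $\nu$, and no force is applied.

### Kolmogorov spectrum

Dimensional analysis gives $E_{\rm kin}(k)=P^{2/3}k^{-5/3}\Phi(kc^3/P)$, and K41 is obtained in [6] by taking $C_{\rm kin}=\Phi(0)$ finite and nonzero. However, (1) has a further symmetry that determines $\Phi$.

**Theorem 2.** *If one function $\Phi$ describes the inertial range for all forcing amplitudes and damping coefficients, then $\Phi(x)=Cx^{-2/15}$. That is,*

$$E_{\rm kin}(k)=C\,(\rho/E)^{1/5}P^{4/5}k^{-9/5}. \tag{4}$$

*Proof.* If $\zeta$ solves (1), then $a\zeta(x,at)$ solves it with coefficients $a\nu$, $a\alpha$ and force $a^3\mathcal F(x,at)$. The material, the box and the inertial range are unchanged, and white noise remains white. At each $k$, the spectrum is multiplied by $a^4$ and the flux by $a^5$. Hence $\Phi(a^{-5}x)=a^{2/3}\Phi(x)$ for all $a>0$. ∎

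In particular, the ratio $E_{\rm kin}k^{5/3}P^{-2/3}$ is multiplied by $a^{2/3}$, so it cannot be a universal nonzero constant. A $k^{-5/3}$ range needs another length $\ell$, with $C_{\rm kin}\propto(P\ell/c^3)^{2/15}$. This factor changes only by about $2.3$ over the fluxes reported in [6].

### Rough plates and the absence of a cascade

A rough plate already contains wrinkles at every scale. Fix an amplitude $\delta>0$, however small, and an exponent $r>0$. We consider two classes of data.

**(a) Random shapes.** Let

$$\zeta_0=Z_0+\delta\sum_{q\ne0}|q|^{-1-r}g_qe_q ,$$

where the $g_q$ are standard complex Gaussians, independent apart from $g_{-q}=\bar g_q$. The sum is a periodic fractional Brownian surface. The functions $Z_0,v_0$ are smooth, and $\sigma_0\in\mathcal S$ is arbitrary.

**(b) Corrugated shapes.** Let

$$\zeta_0=Z_0+\delta\sum_{i\ge0}2^{-ri}\cos(2^i\,d\cdot x).$$

Here $Z_0,v_0,\beta$ contain only wavenumbers $|k|\le R$, and $d$ is a primitive lattice vector with $|d|>2R$. The stress $\sigma_0$ is that of the shape itself, namely the limit of the stresses of the partial sums. It vanishes if $Z_0=0$.

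**Theorem 3.** *Let $0<r<4/(n+2)$. If $\sigma_0\neq0$, assume also $r<1/2$. Let $V^0$ solve the linear equation $V^0_t+BV^0=\mathcal F$ with $V^0(0)=v_0$. In case (b), and almost surely in case (a), the following limits hold as $\nu\to0$, for every path $\beta$ and uniformly for $t\in[t_0,T]$, where $0<t_0<T$:*

$$\|v-V^0\|\to0,\qquad\|\sigma\|\to0,\qquad D_\nu(t)\to\tfrac12\|\sigma_0\|^2,\qquad \sup_K\Big|\int_{t_0}^tP_{\rm kin}(K)\,dt'\Big|\to0 .$$

*If $\sigma_0=0$, one may take $t_0=0$.*

No subsequence is taken, and the force may be arbitrarily strong.

For example, use the forcing and damping of [6], with $n=3$ and $R=3$. Start from rest, in case (b) with $Z_0=0$, $d=(7,1)$ and $r=1/2$. This state has zero energy and is as close to flat as we wish in height. In the limit, the velocity is an Ornstein–Uhlenbeck process on the forced modes. The spectrum vanishes at all other wavenumbers, and none of the injected energy reaches the viscous scales.

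## Discussion

The bending-free plate has a true dissipative anomaly, but its flux is not determined by the forcing. For rough shapes the anomaly equals the stored stretching energy, and the kinetic cascade disappears. If a universal cascade exists for some other class of states, its spectrum must be (4).

These results have definite limits. We take $\nu\to0$ on bounded time intervals, whereas the steady states of [6] are reached at long times and fixed $\nu$. We therefore do not dispute the measured spectra, only their universality. Theorem 2 does not show that (4) is realized. Theorem 1 gives a lower bound along a sequence of viscosities. The shapes in Theorem 3 have unbounded slopes, so that theorem concerns the model (1) and need not describe a real sheet. The inviscid limit from an exactly flat plate remains open.

## Appendix

### The phase space

Let $V$ solve $V_t+(\nu A+B)V=\mathcal F$ with $V(0)=v_0$, and put $u=v-V$.

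Given a trial velocity $\tilde v$ in a ball of $L^2(0,T;H^n)$, define $\zeta=\zeta_0+\int\tilde v$ and $\sigma=\sigma_0+\int b(\zeta,\tilde v)$. We have $H^n\subset C^0$ and $\|b(\zeta,\varphi)\|\le\|\zeta\|_\infty\|\nabla^2\varphi\|$. So the elastic force has size and Lipschitz constant $O(\sqrt T)$ in $L^2(0,T;H^{-n})$. Solving the linear parabolic equation for $u$ gives a contraction for small $T$. This proves local existence, uniqueness and continuous dependence.

With $\mathcal E=\frac12(\|u\|^2+\|\sigma\|^2)$, system (3) gives, path by path,

$$\dot{\mathcal E}+\nu\|A^{1/2}u\|^2+\langle Bu,u\rangle=\langle\sigma,b(\zeta,V)\rangle. \tag{5}$$

The right side is at most $C\|\sigma\|\,\|\nabla^2V\|\,(1+\int_0^t\|u\|_{H^n})$. Gronwall's lemma gives global existence.

For density we use a Nash–Kuiper corrugation, as in [9]. Take trigonometric polynomials $Z$ and $\sigma_*\in\mathcal S$. Choose a lattice vector $d$ parallel to no wavevector of $\sigma_*-\sigma(Z)$. Since $Q(e_k\,d\otimes d)=(k\times d)^2|k|^{-2}S_k$, some trigonometric polynomial $h$ satisfies $Q(h\,d\otimes d)=\sigma_*-\sigma(Z)$. Adding a constant makes $h>0$.

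Then $\zeta_N=Z+2N^{-1}\sqrt h\cos(Nd\cdot x)$ tends uniformly to $Z$. The oscillating terms of $\nabla\zeta_N\otimes\nabla\zeta_N$ are symmetrized gradients up to $O(1/N)$, so $\sigma(\zeta_N)\to\sigma_*$. ∎

### Growth of wrinkles: proof of Theorem 1

We use Grenier's method of high-order approximate solutions [10], followed by a Baire argument of the kind used in [11].

**The growing mode.** Let $\sigma_0\ne0$. Its trace $\Delta\chi$ is nonzero and has zero mean. After exchanging the axes if necessary, $\gamma=-(\sigma_0)_{11}$ is positive somewhere. Fix $\mu>0$ with $\mu^2>\sup\gamma$.

Where $\gamma>0$, and for integers $m\ne0$, let $\lambda_m(x)$ be the positive root of

$$\lambda^2+\mu m^{2n}\lambda=m^2\gamma(x),$$

and write $\lambda=\lambda_1$. Then $\lambda\ge\gamma/(2\mu)$, while $\lambda_m\le\gamma/(4\mu)$ for $|m|\ge2$. So $\lambda_m\le\lambda$ for all $m$. Choose a closed ball and a number $\lambda_->0$ such that $\lambda_-<\lambda<2\lambda_-$ on the ball. Let $a\not\equiv0$ be a smooth function supported in it.

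Let $1/\varepsilon$ and $\kappa$ be large integers, and set

$$\nu=\mu\varepsilon^{2n-1},\qquad\theta=\frac{x_1}\varepsilon,\qquad T_\varepsilon=\frac\kappa{\lambda_-}\log\frac1\varepsilon,\qquad \tau=\frac t\varepsilon-T_\varepsilon\in[-T_\varepsilon,0].$$

With $\zeta=\zeta_0+\varepsilon W(x,\theta,\tau)$ and $\nabla_\varepsilon=(\partial_\theta,0)+\varepsilon\nabla_x$, equation (1) becomes

$$W_{\tau\tau}+\mu(-\nabla_\varepsilon\!\cdot\!\nabla_\varepsilon)^nW_\tau=\sigma:(\varepsilon\nabla^2\zeta_0+\nabla_\varepsilon\!\otimes\!\nabla_\varepsilon W), \tag{6}$$

$$\sigma=\sigma_0+Q\big(\nabla\zeta_0\otimes_s\nabla_\varepsilon W+\tfrac12\nabla_\varepsilon W\otimes\nabla_\varepsilon W\big).$$

The symbol of $Q$ is bounded, homogeneous of degree zero and smooth away from the origin. On $g(x)e^{im\theta}$ with $m\ne0$, Taylor's formula therefore expands $Q$ in powers of $\varepsilon$, with differential operators acting on $g$. The remainder after order $N$ is at most $C\varepsilon^{N+1}\|g\|_{C^{N+4}}$ in the supremum norm. For $m=0$ we keep $Q$ itself, which is bounded from $C^{k+1}$ to $C^k$.

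**The expansion.** For an amplitude $\delta\in(0,1]$, insert $W=\sum\delta^j\varepsilon^lW_{j,l}$ in (6), starting from

$$W_{0,0}=(\tau+T_\varepsilon)v_0,\qquad W_{1,0}=a(x)e^{\lambda(x)\tau}\cos\theta .$$

Since $\partial_\theta W_{0,0}=0$, the $m$-th harmonic $g$ of any other $W_{j,l}$ satisfies

$$g_{\tau\tau}+\mu m^{2n}g_\tau-m^2\gamma g=\text{source}. \tag{7}$$

The source involves only terms $W_{j',l'}$ with $j'\le j$, $l'\le l$ and $(j',l')\ne(j,l)$. We solve (7) with zero Cauchy data at $\tau=-T_\varepsilon$.

By induction, only harmonics with $|m|\le j$ and $m\equiv j \pmod 2$ occur, and those with $m\ne0$ are supported in the ball. We claim that each $x$-derivative of $W_{j,l}$ and of $\partial_\tau W_{j,l}$ is bounded by

$$C\,\Theta\, e^{j\lambda_-\tau},\qquad \Theta=1\ \text{ if } l=0<j,\qquad\Theta=(1+T_\varepsilon)^C\ \text{ otherwise}. \tag{8}$$

The derivatives of the Duhamel kernel of (7), at time lag $\tau'$, are bounded by a polynomial in $\tau'$ times $e^{\lambda_m(x)\tau'}$, where $\lambda_0=0$. There are three cases.

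- For $j=0$, the terms are polynomials in $\tau+T_\varepsilon$.
- For $j=1$, the sources are differential expressions, linear in the earlier $W_{1,l'}$. The pointwise bound $(1+T_\varepsilon)^Ce^{\lambda(x)\tau}$ therefore propagates. The explicit term $W_{1,0}$ obeys (8) because $\lambda>\lambda_-$.
- For $j\ge2$, the source obeys (8) by induction. Duhamel's formula preserves this bound because $j\lambda_->\sup\lambda_m$. When $l=0$, the source contains only the $W_{j',0}$ with $j'\ge1$, so no power of $T_\varepsilon$ appears.

Truncate at $j\le p$ and $l\le N$. Call the result $\zeta_a$, and put $v_a=\partial_t\zeta_a$ and $\sigma_a=\sigma(\zeta_a)$. Let $\mathcal R$ be its residual in (1), so that $\varepsilon\mathcal R$ is its residual in (6). Apart from the Taylor remainders, every term of this residual has $j>p$ or $l>N$. For small $\varepsilon$, (8) gives

$$\|\varepsilon\mathcal R\|\le C_p(\delta e^{\lambda_-\tau})^{p+1}+\varepsilon^N,\qquad \|\sigma_a-\sigma_0\|_\infty+\varepsilon\|\nabla v_a\|_\infty\le C_p\delta+o(1). \tag{9}$$

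The constant $C_p$ comes only from terms with $l=0$. It does not depend on $\kappa$, $N$ or $v_0$.

**Comparison with the true solution.** Let $\zeta$ be the solution with the initial data of $\zeta_a$. Put $w=\zeta-\zeta_a$ and $s=\sigma-\sigma_a$. Since $s_t=b(\zeta,w_t)+b(w,v_a)$,

$$\tfrac12\tfrac d{dt}\big(\|w_t\|^2+\|s\|^2\big)+\nu\|A^{1/2}w_t\|^2=\langle s,b(w,v_a)\rangle-\langle\sigma_a,b(w,w_t)\rangle-\langle\mathcal R,w_t\rangle .$$

Let $H=\|w_t\|^2+\|s\|^2+\|\nabla w\|^2$ and $J=\varepsilon^n\|A^{1/2}w_t\|$. Suppose $C_p\delta\le\frac12$. Using (2), (9) and $\varepsilon\|\nabla w_t\|\le\|w_t\|+J$, we get

$$H_\tau+\mu J^2\le C_0H+\|\varepsilon\mathcal R\|^2 .$$

Here $C_0$ depends only on $\mu$ and $\|\sigma_0\|_\infty$, and not on $p$.

Choose $p\ge1$ with $2(p+1)\lambda_->C_0+1$. Given $\kappa$, choose $N>C_0\kappa/\lambda_-$. Since $H=0$ initially, Gronwall's lemma gives

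$$\nu\int_0^{\varepsilon T_\varepsilon}\|A^{1/2}w_t\|^2dt=\mu\int_{-T_\varepsilon}^0J^2d\tau\le C_p'\,\delta^{2p+2}+o(1).$$

On $-1\le\tau\le0$, the leading term of $\varepsilon^n\nabla^nv_a$ is $\delta\,\partial_\theta^n\partial_\tau W_{1,0}$, and the rest is $O(\delta^2)+o(1)$. The triangle inequality gives

$$D_\nu(\varepsilon T_\varepsilon)^{1/2}\ge c_1\delta-C_p''\delta^2-o(1),\qquad c_1^2=\frac\mu2\int_{-1}^0\|a\lambda e^{\lambda\tau}\|^2d\tau>0 .$$

Fixing $\delta$ small, we obtain $D_\nu(\varepsilon T_\varepsilon)>D_*>0$ for all small $\varepsilon$, with $D_*$ independent of $\kappa$.

The initial data of $\zeta_a$ differ from $(\zeta_0,v_0)$ by $\delta ae^{-\lambda T_\varepsilon}\cos\theta\,(\varepsilon,\lambda)$. As $e^{-\lambda T_\varepsilon}\le\varepsilon^\kappa$, this difference tends to zero in $C^{\kappa-1}$.

**Genericity.** The choices of $\mu,a,\lambda_-,p,\delta$ and $D_*$ involve only strict inequalities and finitely many derivatives of $\zeta_0$. They remain valid on an open neighbourhood $\mathcal U$ of $(\zeta_0,v_0)$ in $C^\infty\times C^\infty$.

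For each integer $i$, consider the data in $\mathcal U$ for which $D_\nu(t)>D_*$ for some $\nu,t<1/i$. This set is open by the Proposition. It is dense in $\mathcal U$ because $\kappa$ is arbitrary. The intersection over $i$ is residual in $\mathcal U$ and satisfies the conclusion.

The set $\{\sigma(\zeta_0)\ne0\}$ is open and dense, since $\sigma$ is a nonzero quadratic map. Countably many such neighbourhoods cover it. ∎

### Short waves on a rough shape

Let $\mathcal K$ consist of all $k\ne0$ in case (a), and of all $k$ not parallel to $d$ in case (b). Let $\mathcal S_{\mathcal K}$ be the closed span of the $S_k$ with $k\in\mathcal K$. The following lemma says that these stresses can be produced by very small, short waves.

**Lemma.** *In case (b), and almost surely in case (a), $\zeta_0\in C^{r'}$ for all $r'<r$. Moreover, for each $k\in\mathcal K$ there are trigonometric polynomials $\varphi_M$, with wavenumbers at most $M$, such that as $M\to\infty$*

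$$\|\varphi_M\|_\infty\le M^{r-2+o(1)},\qquad b(\zeta_0,\varphi_M)\to S_k\ \text{ in }L^2. \tag{10}$$

*Proof.* The Hölder regularity is classical in both cases. Write $\zeta_0=Z_0+f$. Since $\|b(Z_0,\varphi)\|\le C\|\varphi\|_\infty$, it suffices to treat $f$.

In case (b), $f=\sum_mf_me_{md}$ over $m=\pm2^i$, with $f_m=\frac\delta2|m|^{-r}$. By (2),

$$b(f,e_{k+md})=\sum_{m'}f_{m'}\frac{m'^2(k\times d)^2}{|k+(m+m')d|^2}\,S_{k+(m+m')d}.$$

The term $m'=-m$ equals $\Omega_mS_k$, with $\Omega_m\asymp|m|^{2-r}$. In all other terms $|m+m'|\ge|m'|/2$, so their sum has norm at most $C_k\sum f_{m'}<\infty$. Take $\varphi_M=e_{k+md}/\Omega_m$, where $m$ is the largest power of two with $|k+md|\le M$.

In case (a) it suffices to take $M=2^j$. Let $f_q=\delta|q|^{-1-r}g_q$, and let $\mathcal W_j$ be the annulus $2^{j-\sqrt j}\le|q|\le2^{j-1}$. Set

$$\varphi_M=c_j\sum_{q\in\mathcal W_j}|q|^{2r-2}f_q\,e_{q+k}.$$

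By (2),

$$\mathbb E\,b(f,\varphi_M)=c_j\delta^2\sum_{q\in\mathcal W_j}\frac{(q\times k)^2}{|q|^4|k|^2}\,S_k .$$

The sum is of order $\sqrt j$. We choose $c_j\asymp j^{-1/2}$ so that this mean equals $S_k$. Wick's formula and the inequality $|p\times q|\le|p+q|\min(|p|,|q|)$ give

$$\mathbb E\|b(f,\varphi_M)-S_k\|^2\le Cc_j^2\sum_{q\in\mathcal W_j}|q|^{2r-6}\sum_{p\ne0}\frac{\min(|p|,|q|)^4}{|p|^{2+2r}}\le Cc_j^2\sum_{q\in\mathcal W_j}|q|^{-2}\le Cj^{-1/2}.$$

A Hilbert-valued Gaussian polynomial $Y$ of degree two satisfies $\mathbb E\|Y\|^6\le C(\mathbb E\|Y\|^2)^3$, by hypercontractivity [12]. The sixth moments are therefore summable in $j$, and the convergence holds almost surely.

Finally, $\varphi_M(x)$ has standard deviation at most $C2^{(j-\sqrt j)(r-2)}$. By Bernstein's inequality, its supremum is controlled by its values on a grid of $O(4^j)$ points. Gaussian tails and the Borel–Cantelli lemma bound the supremum by $j$ times this deviation for all large $j$. ∎

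### The inviscid limit: proof of Theorem 3

We use the relative energy method [13], comparing the solution with the linear motion $V$. Constants may depend on the data, on $\beta$ and on $T$, but not on $\nu\le1$.

**Step 1: uniform bounds.** The field $V$ converges to $V^0$ in $C([0,T];C^k)$ for every $k$. Put $Z=\zeta_0+\int_0^tV$ and $w=\zeta-Z=\int_0^tu$. The right side of (5) is

$$\langle\sigma,b(Z,V)\rangle+O(\|\sigma\|\,\|w\|). \tag{11}$$

Gronwall's lemma gives $\mathcal E+\nu\int_0^T\|A^{1/2}u\|^2\le C$. We now use the interpolation inequalities

$$\|\nabla^2u\|\le\|u\|^{1-2/n}\|A^{1/2}u\|^{2/n},\qquad \|u\|_\infty\le C\|u\|+C\|u\|^{1-1/n}\|A^{1/2}u\|^{1/n}.$$

For $y=\zeta-\zeta_0$, they yield

$$\|\nabla^2y(t)\|\le Ct^{1-\frac1n}\nu^{-\frac1n},\qquad\int_0^t\|u\|_\infty\le Ct^{1-\frac1{2n}}\nu^{-\frac1{2n}}. \tag{12}$$

Both $\sigma_0$ and $b(Z,V)$ belong to $\mathcal S_{\mathcal K}$. This needs checking only in case (b). There, two smooth factors produce wavevectors with $|k|\le2R<|d|$, and no such nonzero vector is parallel to $d$. A product with $f$ produces wavevectors $k+md$ with a coefficient proportional to $(k\times d)^2$.

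**Step 2: the stress does no work on the linear motion.** Test the equation for $u$ with $\varphi_M$, and write $b(\zeta,\varphi_M)=b(\zeta_0,\varphi_M)+b(y,\varphi_M)$. By symmetry of $b$, $\|b(y,\varphi_M)\|\le\|\varphi_M\|_\infty\|\nabla^2y\|$. Step 1 gives

$$\Big|\int_0^t\langle\sigma,b(\zeta_0,\varphi_M)\rangle\Big|\le C\big(1+\nu^{1/2}M^n+\nu^{-1/n}\big)\|\varphi_M\|_\infty .$$

Take $M=\nu^{-(n+2)/(2n^2)}$. By (10), the right side is at most

$$\nu^{[4-r(n+2)]/(2n^2)+o(1)}\to0 .$$

Hence $\int_0^t\langle\sigma,S_k\rangle\to0$ uniformly in $t$, for each $k\in\mathcal K$.

The field $b(Z,V)$ converges in $C([0,T];\mathcal S_{\mathcal K})$. Its limit can be approximated uniformly by step functions of time with finitely many modes. Since $\|\sigma\|$ is bounded,

$$\sup_{t\le T}\Big|\int_0^t\langle\sigma,b(Z,V)\rangle\Big|\to0. \tag{13}$$

**Step 3: the initial stress is dissipated.** We find times $t_\nu\to0$ with $\mathcal E(t_\nu)\to0$. If $\sigma_0=0$, take $t_\nu=0$. Otherwise, let $L=b(\zeta_0,\cdot)$ and consider the frozen system

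$$\partial_t(\sigma,u)=\mathcal L(\sigma,u):=(Lu,\,-\nu Au-L^*\sigma).$$

It defines a contraction semigroup on $\mathcal S\times L^2$. We estimate its decay through the resolvent $G(z)=(z-\mathcal L)^{-1}$, in the manner of the Gearhart–Prüss theorem [14].

Fix $r'<r$. Split $\zeta_0$ at wavenumber $K\ge1$ with a smooth cutoff. The low part has second derivatives $O(K^{2-r'})$, and the high part has size $O(K^{-r'})$. By symmetry of $b$ and duality,

$$\|(L^*\sigma)_{\le K}\|\le C_1K^{2-r'}\|\sigma\|.$$

Let $(\sigma,u)=G(z)F$, with $\operatorname{Re}z>0$ and $\operatorname{Im}z=\omega$, and let $Y=\|(\sigma,u)\|$. Pair the two equations with $\sigma$ and $u$. Adding the real parts and subtracting the imaginary parts gives

$$\nu\|A^{1/2}u\|^2\le\|F\|Y,\qquad|\omega|\,\big|\|\sigma\|^2-\|u\|^2\big|\le\|F\|Y .$$

For large $|\omega|$, choose $K$ with $C_1K^{2-r'}=|\omega|/2$. The equation for $u$ gives $\|u_{\le K}\|\le Y/2+\|F\|/|\omega|$. Also $\|u_{>K}\|^2\le\|F\|Y/(\nu K^{2n})$. Inserting both bounds in $Y^2\le2\|u\|^2+\|F\|Y/|\omega|$, we find, for large $\omega_0$,

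$$\|G(z)\|\le T_0:=C\big(\omega_0^{-1}+\nu^{-1}\omega_0^{-2n/(2-r')}\big)\qquad(|\omega|\ge\omega_0). \tag{14}$$

We may assume $C\ge1$.

Let $\psi=(0,\varphi_M)$, $\xi=\mathcal L\psi$ and $t\ge T_0$. By contractivity and Plancherel's theorem, $\int\|G(h+i\omega)F\|^2d\omega\le\pi\|F\|^2/h$ for every $F$ and $h>0$. For the same reasons,

$$t\,\|e^{t\mathcal L}\xi\|^2\le C\int\|G(t^{-1}+i\omega)\xi\|^2d\omega .$$

For $|\omega|\le\omega_0$, use $G(z)\xi=zG(z)\psi-\psi$. This part of the integral is at most $C\omega_0^2t\|\psi\|^2$.

For $|\omega|>\omega_0$, the resolvent identity and (14) give $\|G(t^{-1}+i\omega)\xi\|\le2\|G(T_0^{-1}+i\omega)\xi\|$. This part is at most $CT_0\|\xi\|^2$. Thus

$$\|e^{t\mathcal L}\xi\|^2\le C\big(\omega_0^2\|\varphi_M\|^2+T_0\|\xi\|^2/t\big). \tag{15}$$

Let $m=\nu^{-1/(2n-2+r)}$. For a small fixed $\eta>0$, choose

$$r'=r-\eta,\qquad M=m^{1-\eta},\qquad\omega_0=m^{2-r-2\eta},\qquad t_\nu=m^{r-2+7n\eta}.$$

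Then (10) and (14) give

$$\omega_0\|\varphi_M\|\le m^{-\eta r+o(1)},\qquad \nu\|A\varphi_M\|\le m^{-\eta(2n-2+r)+o(1)},\qquad T_0/t_\nu\le Cm^{-n\eta}.$$

It follows that $\xi\to(S_k,0)$ and, by (15), that $e^{t_\nu\mathcal L}(S_k,0)\to0$. By contractivity and density, $(\sigma^\flat,u^\flat)=e^{t\mathcal L}(\sigma_0,0)$ also tends to zero at $t=t_\nu$.

We now return to the nonlinear solution. The differences $s=\sigma-\sigma^\flat$ and $g=u-u^\flat$ vanish at $t=0$ and satisfy

$$\tfrac12\tfrac d{dt}\big(\|s\|^2+\|g\|^2\big)+\nu\|A^{1/2}g\|^2=\langle s,b(y,u^\flat)+b(\zeta,V)\rangle-\langle\sigma^\flat,b(y,g)\rangle-\langle Bu,g\rangle .$$

The right side is at most $C+C\|\nabla^2y\|(\|u\|_\infty+\|u^\flat\|_\infty)$. By its own energy identity, $u^\flat$ also obeys the second bound in (12). Therefore, at $t=t_\nu$,

$$\|s\|^2+\|g\|^2\le Ct_\nu+Ct_\nu^{2-\frac3{2n}}\nu^{-\frac3{2n}}=Ct_\nu+Cm^{2r-1+O(\eta)}.$$

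This tends to zero when $r<1/2$ and $\eta$ is small. Hence $\mathcal E(t_\nu)\to0$.

**Step 4: conclusion.** Integrate (5) from $t_\nu$, using (11), (13) and $\|w(t)\|\le Ct_\nu+\int_{t_\nu}^t\|u\|$. Gronwall's lemma gives

$$\sup_{[t_\nu,T]}\mathcal E+\nu\int_{t_\nu}^T\|A^{1/2}u\|^2\to0. \tag{16}$$

This proves the first two limits.

Integrating (5) from zero now gives $\nu\int_0^t\|A^{1/2}u\|^2\to\mathcal E(0)=\frac12\|\sigma_0\|^2$. Since $\nu\int_0^T\|A^{1/2}V\|^2\to0$, the limit of $D_\nu$ follows.

Finally, the equation for $u_{\le K}$ gives

$$P_{\rm kin}(K)=\langle\sigma,b(\zeta,V_{\le K})\rangle-\tfrac12\tfrac d{dt}\|u_{\le K}\|^2-\langle(\nu A+B)u_{\le K},u_{\le K}\rangle .$$

Because $V$ is smooth, the first term is $O(\|\sigma\|)$ uniformly in $K$. By (16), the time integrals of all three terms tend to zero uniformly in $K$. ∎
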